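\documentclass[11pt]{article}
\title{Gromov's Volume Growth Theorem via Distance Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Qin's two extensions of Gromov's volume growth theorem, in which the scalar curvature bound may decay radially or fail on a set of finite volume. Both follow from one local fact: if $M^n$ is complete and noncompact with $\Ric\ge0$, then every ball of radius $R$ has a subset, carrying at least three quarters of its volume, on which the total scalar curvature is at most $C_nR^{n-2}$. The proof works at a single scale. It applies Bishop's inequality and Bochner's formula to the gradients of $n+1$ squared distance functions, and uses neither the heat kernel nor almost splitting theory.
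\end{abstract}

\section{Introduction}\label{intro:section}

Throughout, $(M^n,g)$ denotes a complete Riemannian manifold of dimension $n\ge3$ which is connected and noncompact and has $\Ric\ge0$. Constants written $C_n$ depend only on $n$ and may vary from line to line. Gromov \cite[Section 2.A(b)]{Gromov} asked whether the additional hypothesis $\Scal\ge1$ forces
\[
\Vol(B(p,R))\le C_nR^{n-2}\qquad(p\in M,\ R>0).
\]

The case $n=3$ is due to Munteanu--Wang \cite{MW}, with a second proof by Chodosh--Li--Stryker \cite{CLS}; both papers also allow decaying lower bounds. In 2026 the question was answered in all dimensions, in three independent works. Ge \cite{Ge} follows the Fisher metric and the Nash entropy of the heat kernel through all scales up to $R$. Antonelli \cite{Antonelli} uses Cheeger--Colding theory and an induction on the number of almost split directions. Kong--Zhu \cite{KZ} combine a heat-kernel pullback of the Wasserstein metric with almost splitting maps and the geodesic flow. Koirala \cite{Koirala} gave another entropy proof, based on exterior powers of the Fisher metric.

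By refining Ge's argument, Qin \cite[Theorems 1.1 and 1.2]{Qin} obtained two extensions. We prove both from textbook material, without assuming the case $\Scal\ge1$. In the first, the curvature bound may fail on a set of finite volume.

\begin{theorem}[Exceptional sets of finite volume]\label{intro:finite}
Let $\sigma>0$, and assume that $V=\Vol(\{\Scal<\sigma\})$ is finite. Then
\begin{equation}\label{intro:all-radii}
\sup_{p\in M}\Vol(B(p,R))\le C_n\bigl(\sigma^{-1}+V^{2/n}\bigr)R^{n-2}\qquad(R>0)
\end{equation}
and
\begin{equation}\label{intro:asymptotic}
\limsup_{R\to\infty}\ \sup_{p\in M}\frac{\Vol(B(p,R))}{R^{n-2}}\le\frac{C_n}{\sigma}.
\end{equation}
\end{theorem}

In the second, the bound decays with the distance from a point.

\begin{theorem}[Radial decay]\label{intro:radial}
Let $p\in M$, $c>0$ and $0\le\alpha\le2$, and assume that $\Scal\ge c(1+d(p,\cdot))^{-\alpha}$ on $M$. Then
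\[
\Vol(B(p,R))\le\frac{C_n}{c}(1+R)^\alpha R^{n-2}\qquad(R>0).
\]
In particular, $\Vol(B(p,R))\le4C_nc^{-1}R^{n-2+\alpha}$ for $R\ge1$.
\end{theorem}

Examples attaining these exponents can be found in \cite[Section 2]{Qin}. Each theorem is a few lines away from the following estimate, which assumes nothing beyond $\Ric\ge0$.

\begin{theorem}[Total scalar curvature of most of a ball]\label{intro:local}
For every $p\in M$, $R>0$ and $0<\varepsilon<1$, there is a measurable set $E\subset B(p,R)$ such that
\[
\Vol(E)\ge(1-\varepsilon)\Vol(B(p,R)),\qquad
\int_E\Scal\le C_n\varepsilon^{-3}R^{n-2}.
\]
\end{theorem}

When the sectional curvature is nonnegative, Petrunin \cite{Petrunin} bounds the integral over the whole ball by $C_nR^{n-2}$. Under $\Ric\ge0$ that bound is false, by examples of Hao--Zhu \cite{HZ} and Xu \cite{Xu}, so part of the ball has to be discarded.

Here is the idea. Rescale so that $R=1$, and let $v$ be the volume of the ball, which may be very small. Bochner's formula implies that vector fields of bounded length and compact support satisfy
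\[
\int_M\Scal\,|X_1\wedge\dots\wedge X_n|\le C_n\sum_{i=1}^n\int_M|\nabla X_i|^2.
\]
We would like to take $X_i=\nabla\frac12d(\cdot,y_i)^2$, for random points $y_i$ of the ball. By Bishop's inequality, the value of such a field at a given point is spread over a Euclidean volume at least $v$ in the tangent space. The determinant on the left is therefore typically at least a multiple of $v$. The fields are singular along cut loci, but Laplacian comparison allows us to change them on a small part of the ball so that their energy is at most a multiple of $v$. The factor $v$ then cancels, and what remains is Theorem \ref{intro:local}. Because the determinant detects the volume directly, nothing has to be propagated from one scale to another.

The displayed inequality is a form of the Weitzenb\"ock obstruction that appears in all the proofs in general dimension cited above. Closest to ours are the computations with wedge products of one-forms in \cite[Lemma 4.2]{KZ}, \cite[Proposition 3.1]{Antonelli} and \cite[Section 3]{Koirala}. Kong--Zhu also deduce their volume bound from a restriction on the directions of minimizing geodesics. Our modification of the distance function is a variant of the obstacle problem, in the $L^1$-penalized form discussed in \cite[Section 2]{TSFO}. Obstacle problems were used by Gigli--Mosconi \cite{GM} to replace Kantorovich potentials by functions with bounded Laplacian, and by Ouyang--Spector--Stockdale \cite{OSS} in place of the Calder\'on--Zygmund decomposition. The use of a maximal determinant in Lemma \ref{dist:points} is borrowed from the classical proof of Auerbach's lemma. What we add is the combination of these devices with Bishop's inequality at the single scale $R$.

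Section \ref{pre:section} lists the standard facts we use, and Section \ref{det:section} proves the determinant inequality. Section \ref{dist:section} constructs the vector fields and proves Theorem \ref{intro:local}. Theorems \ref{intro:finite} and \ref{intro:radial} are deduced in Sections \ref{finite:section} and \ref{radial:section}.

\section{Comparison and Bochner preliminaries}\label{pre:section}

Integrals are taken with respect to the Riemannian volume. The geometric facts below are classical; see \cite[Chapters 7 and 9]{Petersen} and \cite[Chapter I]{SY}.

\subsection{Comparison for the squared distance}

For $y\in M$, put
\[
f_y=\tfrac12d(\cdot,y)^2.
\]
The pairs $(x,y)$ with $y\notin\Cut(x)$ form an open symmetric subset of $M\times M$, and each cut locus has measure zero. On this subset $f_y(x)$ is smooth in both variables, and $\nabla f_y(x)=-\exp_x^{-1}(y)$. Bishop's inequality says that the Jacobian of $\exp_x$ is at most one up to the cut locus. Hence, for every $x\in M$ and every Borel set $P\subset T_xM$,
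\begin{equation}\label{pre:bishop}
\Vol(\{y\in M\setminus\Cut(x):\nabla f_y(x)\in P\})\le|P|,
\end{equation}
where $|P|$ is the Euclidean volume of $P$. We also use the Bishop--Gromov inequalities
\begin{equation}\label{pre:BG}
\Vol(B(p,R))\le\omega_nR^n,\qquad \Vol(B(p,3R))\le3^n\Vol(B(p,R)),
\end{equation}
and the Laplacian comparison $\Delta f_y\le n$ in its weak form
\begin{equation}\label{pre:laplace}
-\int_M\langle\nabla f_y,\nabla\psi\rangle\le n\int_M\psi.
\end{equation}
Since $\nabla f_y$ is locally bounded, \eqref{pre:laplace} holds by approximation for every nonnegative $\psi\in W^{1,2}(M)$ with compact support.

\subsection{Bochner's formula and Sobolev functions}

A smooth vector field $X$ with compact support satisfies
\begin{equation}\label{pre:bochner}
\int_M\bigl(|\nabla X|^2+\Ric(X,X)\bigr)=\int_M\bigl((\diver X)^2+|dX^\flat|^2\bigr).
\end{equation}
By density, the same is true of $W^{1,2}$ fields with compact support. The integrand on the right is at most $C_n|\nabla X|^2$, so
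\begin{equation}\label{pre:ricci}
\int_M\Ric(X,X)\le C_n\int_M|\nabla X|^2.
\end{equation}

Besides the product and chain rules, we need two local facts about a function $u$ of class $W^{1,2}$. Its gradient vanishes almost everywhere on each level set \cite[Lemma 7.7]{GT}. If its distributional Laplacian is in $L^2_{\mathrm{loc}}$, then $u\in W^{2,2}_{\mathrm{loc}}$ \cite[Theorem 8.8]{GT}.

\section{From scalar curvature to a determinant inequality}\label{det:section}

For $\xi_1,\dots,\xi_n\in T_xM$, the norm $|\xi_1\wedge\dots\wedge\xi_n|$ is the absolute value of their determinant in an orthonormal basis.

\begin{proposition}[The determinant inequality]\label{det:main}
Let $X_1,\dots,X_n$ be $W^{1,2}$ vector fields with compact support and $|X_i|\le2$. Then
\[
\int_M\Scal\,|X_1\wedge\dots\wedge X_n|\le C_n\sum_{i=1}^n\int_M|\nabla X_i|^2.
\]
\end{proposition}

\begin{proof}
Lifting to the orientation cover doubles both sides, so we may assume that $M$ is oriented. Write $\det$ for the volume form, and define the cofactor fields $Y_i$ by
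\[
\langle Y_i,\xi\rangle=\det(X_1,\dots,X_{i-1},\xi,X_{i+1},\dots,X_n).
\]
The volume form is parallel and $|X_j|\le2$. By the product rule, $Y_i$ is a $W^{1,2}$ field with compact support, and
\[
|\nabla Y_i|\le2^{n-2}\sum_{j\ne i}|\nabla X_j|.
\]
Every endomorphism $A$ of $T_xM$ satisfies
\[
(\tr A)\det(X_1,\dots,X_n)=\sum_{i=1}^n\det(X_1,\dots,AX_i,\dots,X_n)=\sum_{i=1}^n\langle AX_i,Y_i\rangle.
\]
Take for $A$ the Ricci endomorphism. Since $\Ric\ge0$, we get
\[
\Scal\,|X_1\wedge\dots\wedge X_n|
=\Bigl|\sum_{i=1}^n\Ric(X_i,Y_i)\Bigr|
\le\frac12\sum_{i=1}^n\bigl(\Ric(X_i,X_i)+\Ric(Y_i,Y_i)\bigr).
\]
Integrate, and apply \eqref{pre:ricci} to each $X_i$ and each $Y_i$.
\end{proof}

\section{Distance functions and a local volume estimate}\label{dist:section}

Fix $p\in M$, and write
\[
B=B(p,1),\qquad v=\Vol(B).
\]
To points $y_0,\dots,y_n\in B$ we associate the functions
\[
D_i=\Bigl|\bigwedge_{j\ne i}\nabla f_{y_j}\Bigr|\quad(0\le i\le n),
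\qquad D=\max_{0\le i\le n}D_i,
\]
which are defined almost everywhere on $M$.

\begin{lemma}[Choice of the base points]\label{dist:points}
For every $\delta>0$, there are $y_0,\dots,y_n\in B$ such that
\[
\Vol(B\cap\{D\le\delta v\})\le(n+1)2^n\delta v.
\]
\end{lemma}

\begin{proof}
Choose $y_0,\dots,y_n$ independently and uniformly in $B$. Fix $x\in B$ and put $\xi_j=\nabla f_{y_j}(x)$. By \eqref{pre:bishop},
\begin{equation}\label{dist:density}
\mathbb P(\xi_j\in P)\le|P|/v
\end{equation}
for every Borel set $P\subset T_xM$. In particular, each proper subspace has probability zero, so $\xi_1,\dots,\xi_n$ is almost surely a basis.

Suppose that $D(x)=D_0(x)\le\delta v$. By Cramer's rule, the coordinates of $\xi_0$ in this basis have absolute values $D_j(x)/D_0(x)\le1$. Thus $\xi_0$ lies in the parallelepiped
\[
P=\{t_1\xi_1+\dots+t_n\xi_n:|t_j|\le1\},\qquad |P|=2^nD_0(x)\le2^n\delta v.
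\]
This parallelepiped depends only on $y_1,\dots,y_n$. Conditioning on those points and using \eqref{dist:density} for $\xi_0$, we find
\[
\mathbb P\bigl(D(x)=D_0(x)\le\delta v\bigr)\le2^n\delta.
\]
The $n+1$ indices play the same role, so $\mathbb P(D(x)\le\delta v)\le(n+1)2^n\delta$. Now integrate over $x\in B$. By Fubini's theorem, the expected volume of $B\cap\{D\le\delta v\}$ is at most $(n+1)2^n\delta v$, and some choice of the points does at least as well.
\end{proof}

The fields $\nabla f_y$ need not belong to $W^{1,2}$. The next lemma repairs this at the cost of a small part of $B$.

\begin{lemma}[A Sobolev replacement for the gradient]\label{dist:field}
For every $y\in B$ and $\Lambda\ge1$, there is a $W^{1,2}$ vector field $X$ with compact support such that
\[
|X|\le2,\qquad
\int_M|\nabla X|^2\le C_n\Lambda^2v,\qquad
\Vol(B\cap\{X\ne\nabla f_y\})\le\frac{C_nv}{\Lambda}.
\]
\end{lemma}

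\begin{proof}
Put $f=f_y$ and $\Omega=B(p,2)$. The ball $B(p,3)$ has volume at most $3^nv$, and $|\nabla f|\le4$ on it. We first note that
\begin{equation}\label{dist:mass}
\int_\Omega\langle\nabla f,\nabla\varphi\rangle\le C_nv
\qquad\text{for all }\varphi\in W^{1,2}_0(\Omega)\text{ with }|\varphi|\le1.
\end{equation}
To see this, extend $\varphi$ by zero and let $\chi=\min\{1,(3-d(p,\cdot))_+\}$. Then $\chi-\varphi\ge0$, and \eqref{pre:laplace} gives
\[
\int_M\langle\nabla f,\nabla\varphi\rangle
\le\int_M\langle\nabla f,\nabla\chi\rangle+n\int_M(\chi-\varphi)\le(4+2n)3^nv.
\]

\smallskip
\noindent\emph{Step 1: a function $u$ with bounded Laplacian.}
Consider the functional
\[
J(w)=\int_\Omega\Bigl(\frac12|\nabla f-\nabla w|^2+\Lambda|w|\Bigr),\qquad w\in W^{1,2}_0(\Omega).
\]
It is convex and continuous. It is also coercive, since a bounded open subset of a connected, complete, noncompact manifold satisfies a Dirichlet Poincar\'e inequality. (The constant in that inequality enters none of our estimates.) So $J$ has a minimizer $w$. Set $u=f-w$. From $J(w)\le J(0)$ we obtain
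\begin{equation}\label{dist:energy}
\int_\Omega|\nabla u|^2\le\int_\Omega|\nabla f|^2\le C_nv.
\end{equation}
For $\varphi\in C_c^\infty(\Omega)$ and real $t$, the inequality $J(w)\le J(w+t\varphi)$ implies
\[
t\int_\Omega\langle\nabla u,\nabla\varphi\rangle
\le\frac{t^2}2\int_\Omega|\nabla\varphi|^2+\Lambda|t|\int_\Omega|\varphi|.
\]
Dividing by $|t|$ and letting $t\to0$ from either side gives $|\int_\Omega\langle\nabla u,\nabla\varphi\rangle|\le\Lambda\int_\Omega|\varphi|$. Thus $\Delta u$ is a function with $|\Delta u|\le\Lambda$, and $u\in W^{2,2}_{\mathrm{loc}}(\Omega)$.

\smallskip
\noindent\emph{Step 2: $u=f$ outside a small set.}
For $t>0$, let $\varphi_t=\max\{-1,\min\{1,w/t\}\}\in W^{1,2}_0(\Omega)$. Almost everywhere,
\[
|w-t\varphi_t|=|w|-t|\varphi_t|,\qquad
t\nabla\varphi_t=\one_{\{|w|<t\}}\nabla w.
\]
Therefore $J(w)\le J(w-t\varphi_t)$ yields
\[
\Lambda t\int_\Omega|\varphi_t|
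\le\frac12\int_{\{|w|<t\}}\bigl(|\nabla f|^2-|\nabla f-\nabla w|^2\bigr)
\le\int_{\{|w|<t\}}\langle\nabla f,\nabla w\rangle
=t\int_\Omega\langle\nabla f,\nabla\varphi_t\rangle.
\]
By \eqref{dist:mass}, $\Lambda\int_\Omega|\varphi_t|\le C_nv$. As $t\downarrow0$, the functions $|\varphi_t|$ increase to $\one_{\{w\ne0\}}$, and so
\begin{equation}\label{dist:support}
\Vol(\{w\ne0\})\le C_nv/\Lambda.
\end{equation}

\smallskip
\noindent\emph{Step 3: cutting off and truncating.}
The function $\eta=\min\{1,(3-2d(p,\cdot))_+\}$ equals one on $B$, has compact support in $\Omega$, and satisfies $|\nabla\eta|\le2$. Apply \eqref{pre:bochner} to $Z=\eta\nabla u$. Using $\Ric\ge0$, $|\Delta u|\le\Lambda$ and \eqref{dist:energy}, we get
\[
\int_M|\nabla Z|^2
\le\int_\Omega\Bigl(\bigl(\eta\Delta u+\langle\nabla\eta,\nabla u\rangle\bigr)^2+|d\eta\wedge du|^2\Bigr)
\le C_n\Lambda^2v.
\]
Set $X=Z/\max\{1,|Z|/2\}$, so that $|X|\le2$. By the chain rule, $X\in W^{1,2}$ and $|\nabla X|\le|\nabla Z|$. Indeed, where $|Z|>2$, the derivative $\nabla_eX$ is $2/|Z|$ times the component of $\nabla_eZ$ orthogonal to $Z$.

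At almost every point of $B\cap\{w=0\}$ we have $\nabla w=0$, hence $Z=\nabla f$. Since $|\nabla f|\le2$ on $B$, also $X=\nabla f$ at those points. Together with \eqref{dist:support}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:local}]
Replacing $g$ by $R^{-2}g$ multiplies $\int_E\Scal$ by $R^{2-n}$ and preserves ratios of volumes, so we may take $R=1$. Let $y_0,\dots,y_n$ be given by Lemma \ref{dist:points} with $\delta=\varepsilon/((n+1)2^{n+1})$. For each $j$, let $X_j$ be the field given by Lemma \ref{dist:field} for $y_j$. Here we take $\Lambda=C_n/\varepsilon$, with $C_n$ so large that
\[
\Vol(B\cap\{X_j\ne\nabla f_{y_j}\})\le\frac{\varepsilon v}{2(n+1)}.
\]
Then the set
\[
E=B\cap\{D>\delta v\}\cap\bigcap_{j=0}^n\{X_j=\nabla f_{y_j}\}
\]
has volume at least $(1-\varepsilon)v$, and $\sum_i|\bigwedge_{j\ne i}X_j|\ge D>\delta v$ on $E$. Since $\Scal\ge0$ on $M$, Proposition \ref{det:main} gives
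\[
\delta v\int_E\Scal
\le\sum_{i=0}^n\int_M\Scal\,\Bigl|\bigwedge_{j\ne i}X_j\Bigr|
\le C_n\sum_{j=0}^n\int_M|\nabla X_j|^2
\le C_n\Lambda^2v.
\]
Dividing by $\delta v$, we obtain $\int_E\Scal\le C_n\varepsilon^{-3}$.
\end{proof}

\begin{corollary}[The local volume estimate]\label{dist:volume}
For all $p\in M$, $R>0$ and $\kappa>0$,
\[
\Vol(B(p,R))\le\max\Bigl\{\frac{C_n}{\kappa}R^{n-2},\ 2\Vol\bigl(B(p,R)\cap\{\Scal<\kappa\}\bigr)\Bigr\}.
\]
\end{corollary}

\begin{proof}
If the left side exceeds the second entry of the maximum, then $\Scal\ge\kappa$ on more than half of the ball. Take $E$ from Theorem \ref{intro:local} with $\varepsilon=1/4$. Then $E\cap\{\Scal\ge\kappa\}$ fills at least a quarter of the ball, so
\[
\frac\kappa4\Vol(B(p,R))\le\int_E\Scal\le C_nR^{n-2}.\qedhere
\]
\end{proof}

\section{Exceptional sets of finite volume}\label{finite:section}

\begin{proof}[Proof of Theorem \ref{intro:finite}]
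Corollary \ref{dist:volume} with $\kappa=\sigma$ gives
\[
\Vol(B(p,R))\le\max\{C_n\sigma^{-1}R^{n-2},\,2V\}\qquad(p\in M,\ R>0).
\]
As $n\ge3$, this implies \eqref{intro:asymptotic}. It also implies \eqref{intro:all-radii} for every ball of volume greater than $2V$. For any other ball, \eqref{pre:BG} gives
\[
\Vol(B(p,R))\le(2V)^{2/n}(\omega_nR^n)^{1-2/n}\le C_nV^{2/n}R^{n-2}.\qedhere
\]
\end{proof}

\section{Radially decaying lower bounds}\label{radial:section}

\begin{proof}[Proof of Theorem \ref{intro:radial}]
Put $\kappa=c(1+R)^{-\alpha}$. Then $\Scal\ge\kappa$ on all of $B(p,R)$, and Corollary \ref{dist:volume} gives the first assertion. The second follows because $(1+R)^\alpha\le(2R)^\alpha\le4R^\alpha$ when $R\ge1$.
\end{proof}

The same choice of $\kappa$ handles the two relaxations together, and recovers \cite[Corollary 7.2]{Qin}.

\begin{corollary}[Radial decay outside a set of finite volume]
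Let $p\in M$, $c>0$ and $0\le\alpha\le2$. Assume that $\Scal\ge c(1+d(p,\cdot))^{-\alpha}$ outside a measurable set of volume $V<\infty$. Then
\[
\Vol(B(p,R))\le C_n(1+V+c^{-1})R^{n-2+\alpha}\quad(R>0),
\qquad
\limsup_{R\to\infty}\frac{\Vol(B(p,R))}{R^{n-2+\alpha}}\le\frac{C_n}{c}.
\]
\end{corollary}

\begin{proof}
By Corollary \ref{dist:volume},
\[
\Vol(B(p,R))\le\max\{C_nc^{-1}(1+R)^\alpha R^{n-2},\,2V\}.
\]
This gives the second assertion, and the first for $R\ge1$. For $R<1$, we have $\Vol(B(p,R))\le\omega_nR^n\le\omega_nR^{n-2+\alpha}$.
\end{proof}

\end{document}
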